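# A short proof of the group-action Szemerédi–Trotter theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jing and Zou proved a power-saving incidence bound for actions of linear groups over arbitrary fields. Their proof combines the product theorem for linear groups with the noncommutative Balog–Szemerédi–Gowers theorem, the theory of approximate groups, and a flattening theorem. We derive both forms of their result from the product theorem alone. The new step builds a set of small tripling directly from the midpoint of a two-step random walk, using one exact identity and Hölder's inequality. The bounds remain single exponential.

## 1. Introduction

Fix an integer $n\ge2$ and a field $F$. Let $G$ be a subgroup of $\mathrm{GL}_n(F)$ or $\mathrm{PGL}_n(F)$ acting on a set $T$. For finite nonempty $S\subseteq G$ and $X\subseteq T$, put
$$I(S,X)=|\{(x,y,s)\in X\times X\times S: x=sy\}|=\sum_{s\in S}|X\cap sX|.$$
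Let $B_k(X)$ be the number of $k$-tuples of points of $X$ whose pointwise stabiliser in $G$ is nontrivial.

Call a pair of subgroups $(H,D)$ of $G$ **$N$-admissible** if

- $D\trianglelefteq H$ and $H/D$ is nilpotent of step at most $n-1$;
- $D\subseteq (S^{-1}S)^N$, and $D=\{1\}$ if $\operatorname{char}F=0$.

**Theorem 1** (Jing–Zou [JZ]). *Given $n\geq 2$, $k,r\ge1$ and $\varepsilon_1,\varepsilon_2,\varepsilon_3>0$, there are $N\in\mathbb N$ and $\delta>0$ such that the following holds. Suppose that*
$$|X|<|S|^r,\qquad B_k(X)\le C_0|X|^{k-\varepsilon_3},$$
*and that $|X|$ is sufficiently large in terms of the parameters and the constant $C_0$. Then*
$$I(S,X)<|X|^{1-\delta}|S|$$
*under either of the following hypotheses.*

*(a) $|S\cap gH|<|S|^{1-\varepsilon_2}$ for all $g\in G$ and all $N$-admissible $(H,D)$.*

*(b) The inequality in (a) holds whenever $H\ne G$; no $N$-admissible pair $(G,D)$ has $|D|\le |G|/|S|^{\varepsilon_2}$; and $|X|<|G|^{1/k-\varepsilon_1}$ if $G$ is finite.*

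Case (a) is [JZ, Theorem 1.3] and case (b) is [JZ, Theorem 1.2]. Their further assumption $G=\langle S\rangle$ will not be needed. The degenerate value $n=1$ is discussed in Section 5.

### Previous proofs

Bourgain [B] treated $\mathrm{SL}_2(\mathbb F_p)$ acting on the projective line, using the flattening method of Bourgain and Gamburd [BG]. Murphy [M] proved a Balog–Szemerédi–Gowers (BSG) theorem for group actions, recovered Bourgain's result, and treated matrix groups in characteristic zero. His argument invokes the noncommutative BSG theorem and Tao's passage from small doubling to small tripling. Model-theoretic versions are due to Bays, Dobrowolski and Zou [BDZ] and to Bays and Zou [BZ]. Explicit bounds for affine and Möbius maps follow from Lewko's recent point–line theorem [L, Z], but these do not cover general actions.

The only proof of Theorem 1 in full generality that I know is that of [JZ]. Besides the product theorem of Eberhard, Murphy, Pyber and Szabó [EMPS], it uses:

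1. a decomposition of a measure into three parts, to replace it by a set, as in [BGGT, Appendix A];
2. the noncommutative BSG theorem [T, Theorem 5.2];
3. the construction of an approximate group from a small product set [T, Theorem 4.6];
4. a flattening theorem with two alternative sets of hypotheses, iterated separately for (a) and (b);
5. upper and lower bounds for an auxiliary set of rich group elements.

### What is new

The proof below quotes only the product theorem.

Items 1–3 are replaced by Lemma 3, which is proved from scratch in under a page. Up to the values of its exponents, that lemma follows from the known weighted BSG theorem. The contribution is its direct proof, which works with the measure itself and bounds all powers of one explicit set at once. It needs no graph lemma, Ruzsa inequality, covering lemma or approximate group.

Items 4–5 are replaced by a trivial count and one use of the pigeonhole principle. Both cases of Theorem 1 then follow in a few lines from the next statement.

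**Theorem 2.** *Let $k\ge1$ and $\eta>0$, and let $C=C(n)$ be the constant in the product theorem of Section 2. Put*
$$J=\lceil 153Ck/\eta\rceil,\qquad N=C\,4^J,\qquad\text{and let}\quad 0<\delta\le \frac1{J\,4^{J+1}}.$$
*Suppose that $|X|^\delta\ge2$, that $B_k(X)\le\frac12|X|^{k(1-\delta)}$, and that $I(S,X)\ge|X|^{1-\delta}|S|$. Then there are an $N$-admissible pair $(H,D)$ and $g\in G$ with*
$$|S\cap gH|\ge|X|^{-\eta}|S|\qquad\text{and}\qquad |D|\le|X|^{k+\eta}.$$

The bound on $|D|$ is absent from the statements in [JZ]. It is what unifies (a) and (b).

Several ideas are borrowed. The use of convolution powers comes from [BG, B], and the passage to $k$-tuples from [M, JZ]. Step 1 of Lemma 3 is a weighted form of Gowers's dependent random choice [G]; compare Schoen's use of the sets $A\cap(A+x)$ in [S]. Using popular quotients to obtain small tripling follows Tao [T, Proposition 4.5].

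## 2. The one external input

**Product theorem** ([EMPS, Theorem 1.2]). *For each $n\ge2$ there is an integer $C=C(n)\ge2$ with the following property. Let $A\subseteq\mathrm{GL}_n(F)$ be finite, with $1\in A=A^{-1}$ and $|A^3|\le K|A|$, where $K\ge2$. Then there are subgroups $D\trianglelefteq H\le\langle A\rangle$ such that $A$ is covered by at most $K^C$ left cosets of $H$, the group $H/D$ is nilpotent of step at most $n-1$, and $D\subseteq A^C$. If $\operatorname{char}F=0$, then $D=\{1\}$.*

The same statement holds in $\mathrm{PGL}_n(F)$, with the same step $n-1$. Indeed, the map $\pi:\mathrm{SL}_n(\overline F)\to\mathrm{PGL}_n(\overline F)$ is surjective with finite kernel, so $\pi^{-1}(A)$ has the same tripling ratio as $A$. Apply the theorem to $\pi^{-1}(A)$ and take images under $\pi$.

## 3. Small tripling from a two-step walk

A *measure* will mean a finitely supported probability measure on a group. The convolution $\nu*\nu'$ is the law of the product of independent samples from $\nu$ and $\nu'$. We write $\check\nu(g)=\nu(g^{-1})$ and call $\nu$ *symmetric* if $\check\nu=\nu$. Norms refer to counting measure, so
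$$\|\nu*\nu'\|_\infty\le\|\nu\|_\infty\qquad\text{and}\qquad\|\nu\|_2^2\le\|\nu\|_\infty.$$

**Lemma 3.** *Let $u$ be a symmetric measure on any group, and put $M=\|u\|_\infty$ and $p=u*u$. Suppose that $\|p\|_2^2\ge 2M/R$, where $R\ge2$. Then there is a set $A$ with $1\in A=A^{-1}\subseteq\operatorname{supp}p$ such that*
$$p(A)\ge R^{-6}\qquad\text{and}\qquad |A^m|\le R^{14m}/M\quad\text{for all }m\ge2.$$

*Proof.* **Step 1: choose an endpoint.** For $x\in\operatorname{supp}p$, define
$$\beta_x(b)=\frac{u(b)\,u(b^{-1}x)}{p(x)},\qquad W(x)=\sum_{b,c\in\operatorname{supp}u}\frac{\beta_x(b)\,\beta_x(c)}{p(b^{-1}c)}.$$
The denominators are positive, since $p(b^{-1}c)\ge u(b)u(c)$. The measure $\beta_x$ is the law of the midpoint of a two-step walk conditioned to end at $x$.

By symmetry, $\sum_x u(b^{-1}x)u(c^{-1}x)=p(b^{-1}c)$. This cancels the denominator in $W$ and gives the identity
$$\sum_{x\in\operatorname{supp}p} p(x)^2\,W(x)=\sum_{b,c}u(b)u(c)=1.$$

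The points with $p(x)<M/R$ contribute at most $M/R$ to $\sum_x p(x)^2$, so the other points contribute at least $M/R$. By the identity, some $x$ therefore has both $p(x)\ge M/R$ and $W(x)\le R/M$. Put $\beta=\beta_x$. For independent $b,c$ with law $\beta$, we have
$$\beta\le Ru,\qquad \mathbb E\,\frac1{p(b^{-1}c)}\le \frac RM. \tag{1}$$

**Step 2: define $A$.** Let $q=\beta*\check\beta$, so that $q(a)=\sum_b\beta(ab)\beta(b)$, and set
$$A=\{a: q(a)\ge M/R^3\}.$$
Let $\rho=\check\beta*\beta$ be the law of $b^{-1}c$. The equations $bc^{-1}=b'c'^{-1}$ and $b'^{-1}b=c'^{-1}c$ are equivalent, so $\|q\|_2=\|\rho\|_2$. By (1), Jensen's inequality and Cauchy–Schwarz,
$$\frac MR\le \mathbb E\,p(b^{-1}c)=\sum_z\rho(z)p(z)\le\|q\|_2\,M^{1/2}.$$
Thus $\|q\|_2^2\ge M/R^2\ge 2M/R^3$. The points outside $A$ contribute at most $M/R^3$ to $\|q\|_2^2$. Since (1) gives both $q\le RM$ and $q\le R^2p$, we obtain
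$$M/R^3\le\sum_{a\in A}q(a)^2\le R^3M\,p(A).$$
Hence $p(A)\ge R^{-6}$. The measure $q$ is symmetric, and it is largest at $1$ by Cauchy–Schwarz. So $1\in A=A^{-1}\subseteq\operatorname{supp}p$.

**Step 3: bound the powers of $A$.** Fix $g=a_1\cdots a_m$ with all $a_i\in A$. We claim that
$$u^{*2m}(g)\ge R^{-14m}M. \tag{2}$$
Since $u^{*2m}$ has total mass $1$, this will complete the proof.

Choose $b_1,\dots,b_m$ independently, with
$$\Pr(b_i=b)=\frac{\beta(a_ib)\,\beta(b)}{q(a_i)},$$
and put $c_i=a_ib_i$. As $\beta\le RM$ and $q(a_i)\ge M/R^3$, the laws of $b_i$ and of $c_i$ are each bounded pointwise by $R^4\beta\le R^5u$.

For $1\le i<m$, put $Z_i=p(b_i^{-1}c_{i+1})>0$. The variables $b_i$ and $c_{i+1}$ are independent, so (1) gives $\mathbb E Z_i^{-1}\le R^9/M$. Hölder's inequality, with $m$ equal exponents, gives
$$1\le \mathbb E[Z_1\cdots Z_{m-1}]\prod_{i<m}\mathbb E Z_i^{-1}\le \mathbb E[Z_1\cdots Z_{m-1}]\,(R^9/M)^{m-1}. \tag{3}$$

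On the other hand, since $a_i=c_ib_i^{-1}$, each outcome $(b_1,\dots,b_m)$ yields a factorisation
$$g=c_1\cdot(b_1^{-1}c_2)\cdots(b_{m-1}^{-1}c_m)\cdot b_m^{-1}.$$
The factors determine $b_1,\dots,b_m$ in turn, so distinct outcomes yield distinct factorisations. Each outcome has probability at most $R^5u(c_1)\cdot(R^5M)^{m-2}\cdot R^5u(b_m^{-1})$. Summing over outcomes,
$$\begin{aligned}\mathbb E[Z_1\cdots Z_{m-1}]&\le R^{5m}M^{m-2}\sum_{b_1,\dots,b_m} u(c_1)\,p(b_1^{-1}c_2)\cdots p(b_{m-1}^{-1}c_m)\,u(b_m^{-1})\\&\le R^{5m}M^{m-2}\,u^{*2m}(g).\end{aligned}$$
Together with (3), this proves (2). ∎

## 4. Proofs of the theorems

### Proof of Theorem 2

**Pass to a free action.** Let $V=|X|^k$, and let $Y$ be the set of $k$-tuples from $X$ with trivial stabiliser, so $|Y|\le V$. Let $G$ act diagonally on tuples. For a measure $\nu$ on $G$, put
$$\Phi(\nu)=\frac1V\sum_g\nu(g)\,|Y\cap gY|.$$
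This quantity satisfies
$$\Phi(\nu)\le V\|\nu\|_\infty\qquad\text{and}\qquad\Phi(\nu)^2\le\Phi(\check\nu*\nu). \tag{4}$$
For the first inequality, at most one group element maps a given tuple of $Y$ to another given tuple, so $\sum_g|Y\cap gY|\le V^2$. For the second, let $f=\sum_g\nu(g)1_{gY}$. By Cauchy–Schwarz,
$$V^2\Phi(\nu)^2=\langle f,1_Y\rangle^2\le V\|f\|_2^2=V\sum_{g,h}\nu(g)\nu(h)\,|Y\cap g^{-1}hY|=V^2\,\Phi(\check\nu*\nu).$$

Let $\mu$ be the uniform measure on $S$. Having trivial stabiliser is a $G$-invariant property, so $|Y\cap sY|\ge|X\cap sX|^k-B_k(X)$. Averaging over $s\in S$ and using convexity and the hypotheses, we get
$$\Phi(\mu)\ge V^{-\delta}-\tfrac12V^{-\delta}\ge V^{-2\delta}.$$

**Choose a scale.** Define symmetric measures by $u_0=\check\mu*\mu$ and $u_{j+1}=u_j^{*4}$, and put $M_j=\|u_j\|_\infty$. For $0\le j\le J$, the second part of (4) gives $\Phi(u_j)\ge V^{-4^{j+1}\delta}\ge V^{-1/J}$. The first part then gives
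$$1\ge M_j\ge V^{-1-1/J}\ge V^{-2}. \tag{5}$$
Hence $M_{j+1}\ge V^{-2/J}M_j$ for some $j<J$.

Take $u=u_j$, $M=M_j$, $p=u*u$ and $R=V^{3/J}$. By Cauchy–Schwarz, and because $V^{1/J}\ge V^\delta\ge2$,
$$\|p\|_2^2\ge\|p*p\|_\infty=M_{j+1}\ge 2M/R.$$

**Apply the product theorem.** Let $A\subseteq\operatorname{supp}p\subseteq(S^{-1}S)^{4^J}$ be the set given by Lemma 3. Since $p\le M$, we have $|A|\ge R^{-6}/M$, and therefore $|A^3|\le R^{48}|A|$.

The product theorem gives an $N$-admissible pair $(H,D)$ such that $D\subseteq A^C$ and at most $R^{48C}$ left cosets of $H$ cover $A$. By Lemma 3 and (5),
$$|D|\le R^{14C}/M\le V^{1+(42C+1)/J}\le|X|^{k+\eta}.$$
Moreover, one of these cosets satisfies
$$p(xH)\ge R^{-6-48C}\ge R^{-51C}=|X|^{-153Ck/J}\ge|X|^{-\eta}.$$
Finally, $p=\nu*\mu$ for some measure $\nu$, so $p(xH)=\sum_h\nu(h)\,\mu(h^{-1}xH)$. Hence $\mu(gH)\ge|X|^{-\eta}$ for some $g\in G$. ∎

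### Proof of Theorem 1

Take $\eta=\min(\varepsilon_2/r,\;k^2\varepsilon_1)$; for case (a) alone, $\eta=\varepsilon_2/r$ suffices. Let $J$ and $N$ be as in Theorem 2, and put
$$\delta=\min\Big(\frac{\varepsilon_3}{2k},\ \frac1{J\,4^{J+1}}\Big).$$
Suppose that $I(S,X)\ge|X|^{1-\delta}|S|$. For large $|X|$, Theorem 2 applies. It gives an $N$-admissible pair $(H,D)$ with $|D|\le|X|^{k+\eta}$ and a coset with
$$|S\cap gH|\ge|X|^{-\eta}|S|\ge|S|^{1-\varepsilon_2}.$$
This contradicts (a).

Under (b), it forces $H=G$. The finite subgroup $D$ is proper. This is clear if $G$ is infinite, and otherwise
$$|D|\le|X|^{k(1+k\varepsilon_1)}<|G|^{(1-k\varepsilon_1)(1+k\varepsilon_1)}\le|G|.$$
The pair $(D,D)$ is also $N$-admissible, so every coset of $D$ contains fewer than $|S|^{1-\varepsilon_2}$ elements of $S$. Thus $[G:D]>|S|^{\varepsilon_2}$, and the admissible pair $(G,D)$ contradicts (b). ∎

## 5. Remarks

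**Bounds.** In case (a), the proof gives
$$N\le e^{O_n(1+kr/\varepsilon_2)},\qquad \delta\ge\min\big(\varepsilon_3/(2k),\ e^{-O_n(1+kr/\varepsilon_2)}\big).$$
In case (b), one adds $1/(k\varepsilon_1)$ inside each $O_n(\cdot)$. This is single exponential dependence, as in [JZ].

**The role of the product theorem.** Any proof of Theorem 1 must quote or reprove a product theorem, because Theorem 1 implies one. Let $A=A^{-1}\ni1$ be large, with $|A^3|\le|A|^{1+\delta}$. Let $G=\langle A\rangle$ act on itself by left multiplication, and take $S=A$, $X=A^2$, $k=1$ and $r=3$. Since $sA\subseteq X\cap sX$ for $s\in A$,
$$I(S,X)\ge|A|^2\ge|X|^{1-\delta}|S|.$$
So hypothesis (a) fails, and some admissible pair $(H,D)$ has $|A^2\cap H|\ge|A|^{1-\varepsilon_2}$. Then $A$ meets at most $|A^3|/|A^2\cap H|\le|A|^{\varepsilon_2+\delta}$ left cosets of $H$. The work in [JZ] is the reverse passage, from product sets to incidences, and that passage is proved in full above.

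**The value $n=1$.** The statements in [JZ] formally allow $n=1$. If "step at most $0$" means trivial, they fail there: in $\langle2\rangle\le\mathbb Q^\times$ acting on itself, the sets $S=X=\{1,2,4,\dots,2^{m-1}\}$ have $I(S,X)=m(m+1)/2$. If it is read as "abelian", the case $n=1$ is contained in the case $n=2$, since $\mathrm{GL}_1(F)$ embeds in $\mathrm{GL}_2(F)$.
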